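\documentclass[10pt,letterpaper,twocolumn]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tp}{^{\mathsf T}}

\title{Optimal detection of chirps with white squeezing in a Michelson interferometer with dynamical Twin-Signal-Recycling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Twin-Signal-Recycling (TSR) combines resonant signal enhancement with frequency-independent squeezed light, but only in one fixed band. We show that this combination survives an arbitrary modulation of the coupling between the cavities, and that the modulated topology is optimal. For any $m$ waveforms known in advance, a chain of $m+1$ carrier-tuned cavities with white squeezing and a fixed homodyne detector comes arbitrarily close to the best shot-noise-limited performance of all passive linear networks, stationary or not. We determine this optimum exactly for finite squeezing, arm loss and detection efficiency. For a linear chirp of duration $T$ and bandwidth $B$, lossless two-cavity TSR with a swept mirror transmittance collects about $BT/2$ times the information available to any stationary passive interferometer. It also halves the noise of dynamically detuned signal-recycling with entangled light when the phase of the chirp is unknown.
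\end{abstract}

Laser interferometric gravitational wave detectors are limited at high frequencies by photon shot noise. Two techniques lower this noise without raising the light power in the arms. \emph{Signal-recycling} (SR) stores the signal sidebands by means of a mirror in the dark port~\cite{Meers88}, and squeezed light reduces the fluctuations that enter through this port~\cite{Caves81}. A detuned SR cavity resonates only one sideband and rotates the squeezing ellipse, which has to be undone with a filter cavity~\cite{Harms03}. \emph{Twin-Signal-Recycling} (TSR) avoids both drawbacks by placing the two sidebands on the normal modes of two coupled cavities~\cite{Thuering07}. Th\"uring \textit{et al.} realized this topology and observed up to 4\,dB of broadband noise reduction with a white squeezing spectrum~\cite{Thuering09}.

The signal enhancement of TSR is confined to the band selected by its mirrors. The same trade-off between sensitivity and bandwidth~\cite{Mizuno95,Tsang11} holds for the later coupled-cavity detectors~\cite{Martynov19} and for optimized networks of many passive resonators~\cite{Yasir26}. Parametric gain inside the interferometer relaxes it~\cite{Korobko19,Vermeulen26}, up to a limit set by optical loss~\cite{Miao19}. If the signal can be predicted, as for the late inspiral of a compact binary, one may instead let the detector change in time. Meers, Krolak and Lobo proposed to sweep the SR detuning along the chirp~\cite{Meers93}, and Simakov analyzed this scheme in the time domain for vacuum input~\cite{Simakov14}. Others have considered a swept squeezing angle~\cite{Singer15}, a swept optical spring~\cite{Aronson24}, and a change of bandwidth after an early warning~\cite{CE26}. Without loss, the optimal control for a time-dependent signal is known in general~\cite{Pang17} and has been applied to gravitational waves~\cite{He26}. To our knowledge, the best sensitivity of a time-dependent interferometer with loss and finite squeezing has not been determined.\\
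In this Letter we derive this sensitivity for passive optics and show that it is reached by TSR with modulated mirror transmittances. Our results are analytical.

The setup is the interferometer of Ref.~\cite{Thuering09}, generalized to a chain of $n$ cavities that are all tuned to the carrier. The first cavity is formed by the end mirrors and the signal-recycling mirror (SRM). We call its mode the arm mode. The last cavity is closed by the twin-signal-recycling mirror (TSRM), through which squeezed light enters and the signal leaves for the homodyne detector. We assume that the transmittances can be varied, for instance by using a small Michelson interferometer as a mirror~\cite{deVine02}. With one mode $a_j=(x_j+iy_j)/2$ per cavity and the TSRM closed,
\begin{align}
\dot a_j={}&g_j(t)\,a_{j+1}-g_{j-1}(t)\,a_{j-1}\nonumber\\
&+\delta_{j1}\Big[-\frac{\kappa}{2}a_1+\sqrt{\kappa}\,v+\frac{i}{2}f\tp\theta\Big],
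\label{chain}
\end{align}
where $g_0=g_n=0$. Vacuum quadratures have unit variance, $\kappa$ is the energy loss rate of the arm mode, and $v$ is the associated vacuum field. A mirror of amplitude transmissivity $t_j$, of either sign, between cavities of lengths $L_j$ and $L_{j+1}$ gives $g_j=c\,t_j/(2\sqrt{L_jL_{j+1}})$. For the parameters of Ref.~\cite{Thuering09} this is $2\pi\times6.2$\,MHz, close to the observed 6.1\,MHz.

The strain $h$ enters as $f\tp\theta=\alpha h$, with $\alpha^2=4\omega_0I_cL/(\hbar c)$ for carrier frequency $\omega_0$, arm length $L$ and power $I_c$ in each arm. The vector $f(t)$ holds $m$ known, bounded, real waveforms that vanish outside $[0,T]$. Their amplitudes $\theta$ are to be measured. They may be the cosine and sine amplitudes of a chirp, or small corrections to the parameters of a template. Our figure of merit is the Fisher matrix $F$ of $\theta$. For $m=1$, $\theta^2F$ is the squared signal-to-noise ratio of the matched filter. The injected light has phase quadrature variance $s$, with $0<s<1$, and the detection efficiency is $\eta$. We write
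\begin{equation}
\ell=1/\eta-1,\qquad \sigma=s+\ell .
\end{equation}
Radiation pressure is neglected until the end of this Letter.

The coefficients that connect the modes in Eq.~(\ref{chain}) are real. Hence no choice of the $g_j(t)$ mixes the two quadratures or rotates the squeezing ellipse. A measurement has three stages. Before $t=0$ the TSRM is open and the chain fills with squeezed light. If the couplings and the TSRM decay rate are of order $g\gg\kappa$, the stationary covariance matrix of the $y_j$ is $s+O(\kappa/g)$. (Scalars in matrix expressions multiply the unit matrix.) During $[0,T]$ the TSRM is closed and the couplings follow a preset program. Then the TSRM is reopened. By energy conservation the $y_j(T)$ leave in orthonormal temporal modes of the output phase quadrature, again up to $O(\kappa/g)$, so a homodyne detector with fixed angle records all of them.

We compare this chain with \emph{every} passive linear network attached to the same arm mode. Such a network may contain any number of cavities, delay lines, ports and losses, with any preset time dependence of its couplings and detunings. Its input may be any state, entangled or non-Gaussian, in which no normalized quadrature of any mode has a variance above $1/s$. Gaussian states with no variance below $s$ are allowed as well, which covers impure, frequency-dependent and Einstein-Podolsky-Rosen (EPR) squeezing~\cite{Ma17}. After the detection loss, any quantum measurement may be made. Our main result has two parts.

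\emph{(i) If such a network has Fisher matrix $F$, then for each $\epsilon>0$ there is a chain (\ref{chain}) of at most $m+1$ cavities, with white squeezing and fixed homodyne readout, whose Fisher matrix is at least $F-\epsilon$.}

\emph{(ii) The optimum over all networks, and hence over all chains, is}
\begin{equation}
\sup\tr F=\inf_P\int_0^T f\tp(\dot P+\kappa P)^{-1}f\,dt ,
\label{main}
\end{equation}
\emph{where $P(t)$ runs over the real symmetric $m\times m$ Lipschitz functions with}
\begin{equation}
P(0)=1-s,\qquad \dot P\ge0,\qquad P(T)\le1/\eta .
\label{Pcond}
\end{equation}

For a singular matrix $M$, we read $f\tp M^{-1}f$ as $\sup_u(2f\tp u-u\tp Mu)$. Other positive weightings of $F$ follow by a linear change of $f$. In Eq.~(\ref{main}), $\dot P$ distributes the total input and detection noise $\sigma$ over the observation time, and $\kappa P$ accounts for the arm loss. In (i) the additional cavities are lossless and the couplings are not restricted in size. The chirp detector given below needs only couplings equal to the signal frequency.

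The derivation has four steps. Firstly, we bound the information in an arbitrary network. Let $\mathbf a$ be the vector of all annihilation operators except $v$, including those of the travelling fields. Without signal and arm loss, a passive network acts on $\mathbf a$ as a unitary matrix. In the frame that moves with this unitary, the arm mode is $e(t)^\dagger\mathbf a$ for some unit vector $e(t)$, and
\begin{equation}
\dot{\mathbf a}=-\frac{\kappa}{2}ee^\dagger\mathbf a+e\Big(\sqrt\kappa\,v+\frac i2f\tp\theta\Big).
\label{curve}
\end{equation}
The network thus enters only through the curve $e(t)$. The propagator $\Phi_t$ from $t$ to $T$ obeys $\dot\Phi_t=\frac\kappa2\Phi_tee^\dagger$ and $\Phi_T=1$, so that
\begin{equation}
\frac{d}{dt}\,\Phi_t\Phi_t^\dagger=\kappa\,\Phi_tee^\dagger\Phi_t^\dagger .
\label{flow}
\end{equation}
Passive evolution before $t=0$ preserves our conditions on the input. Passive evolution after $T$ commutes with the detection loss and can be included in the measurement. Up to a scale factor, the detected field is therefore $\mathbf a(T)+\sqrt\ell\,\mathbf v_d$, with $\mathbf v_d$ in vacuum. Define
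\begin{align}
D&=\int\Phi_t\,e\,f\tp dt,\\
W&=s\,\Phi_0\Phi_0^\dagger+\kappa\int\Phi_tee^\dagger\Phi_t^\dagger\,dt+\ell\nonumber\\
&=1/\eta-(1-s)\Phi_0\Phi_0^\dagger\ \ge\ \sigma ,
\label{W}
\end{align}
and $\psi=W^{-1}D$. Integrals without limits run over $[0,T]$. The signal shifts $x+iy$ of the detected field by $iD\theta$.

As in the purification bounds of Refs.~\cite{Escher11,Tsang13}, we move this shift to the inputs. Shifting $x+iy$ of $\mathbf a(0)$, $v(t)$ and $\mathbf v_d$ by
\[
is\,\Phi_0^\dagger\psi\theta,\qquad i\sqrt\kappa\,e^\dagger\Phi_t^\dagger\psi\theta,\qquad i\sqrt\ell\,\psi\theta
\]
changes the detected field by $iW\psi\theta=iD\theta$, just as the signal does. A shift of norm $d$ is generated by $d/2$ times a normalized quadrature. Its quantum Fisher information is at most four times the variance of the generator~\cite{Braunstein94}. This gives $d^2/s$ for the first field and $d^2$ for the other two. The three fields are independent, and their contributions add up to $\theta\tp\psi^\dagger W\psi\theta$. Hence
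\begin{equation}
F\le\mathcal F[e]\equiv\re D^\dagger W^{-1}D .
\label{QFI}
\end{equation}
For Gaussian input with no variance below $s$, the detected covariance is at least $W$, and Eq.~(\ref{QFI}) follows directly. If $e(t)$ is real and the squeezing is white, the commuting quadratures $y$ have mean $D\theta$ and covariance $W$. Homodyne detection then gives equality for the whole matrix.

Secondly, we eliminate the network. Put $z(t)=\psi^\dagger\Phi_te$ and $G(t)=\psi^\dagger\Phi_t\Phi_t^\dagger\psi$. Equation~(\ref{flow}) gives $\dot G=\kappa zz^\dagger$, and $ee^\dagger\le1$ gives $zz^\dagger\le G(t)$. Let $u=\re z$ and $Y=\re G(T)$. Since $\re zz^\dagger=uu\tp+(\im z)(\im z)\tp\ge uu\tp$, we obtain
\begin{equation}
u(t)u(t)\tp+\kappa\int_t^Tuu\tp dt'\le Y
\label{adm}
\end{equation}
for almost all $t$. We call any real pair $(u,Y)$ with this property \emph{admissible}. Moreover,
\begin{align}
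\psi^\dagger D&=\int zf\tp dt,\nonumber\\
\psi^\dagger W\psi&=\sigma G(T)+(1-s)\kappa\int zz^\dagger dt .
\label{ids}
\end{align}
Inserting these into $\mathcal F=\re(\psi^\dagger D+D^\dagger\psi-\psi^\dagger W\psi)$ yields $\mathcal F[e]\le Q(u,Y)$, where
\begin{equation}
Q=\int\big[uf\tp+fu\tp-(1-s)\kappa\,uu\tp\big]dt-\sigma Y .
\label{Q}
\end{equation}

Thirdly, we build a chain for each admissible pair. At an arbitrarily small cost in $Q$ we add a positive multiple of the unit matrix to $Y$. Then $Y_t=Y-\kappa\int_t^Tuu\tp dt'$ is uniformly positive definite and $u\tp Y_t^{-1}u\le1$. For a real $(m+1)\times m$ matrix $\Psi$ of full rank, let $\hat n(\Psi)$ be the positively oriented unit normal to its columns. Choose $\Psi(T)$ with $\Psi(T)\tp\Psi(T)=Y$ and integrate
\begin{align}
\dot\Psi&=\frac\kappa2\,e\,u\tp,\nonumber\\
e&=\Psi(\Psi\tp\Psi)^{-1}u+\sqrt{1-u\tp Y_t^{-1}u}\;\hat n(\Psi)
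\end{align}
backwards in time. Because $\Psi\tp e=u$, we have $d(\Psi\tp\Psi)/dt=\kappa uu\tp$, that is $\Psi\tp\Psi=Y_t$. So $\Psi$ stays bounded and of full rank, the solution exists on $[0,T]$, and $|e|=1$. Also $\dot\Psi=\frac\kappa2ee\tp\Psi$, which means $\Psi(t)=\Phi_t\tp\psi$ with $\psi=\Psi(T)$. Equations~(\ref{ids}) therefore hold for this $\psi$, with $z=u$ and $G(T)=Y$. Completing the square gives
\begin{equation}
\mathcal F[e]\ge\psi\tp D+D\tp\psi-\psi\tp W\psi=Q(u,Y).
\end{equation}

The curve $e(t)$ lies on the real unit sphere in $m+1$ dimensions. By Gronwall's inequality and $W\ge\sigma$, $\mathcal F$ is continuous in $e$ in the mean-square sense. Such a curve can be approximated by continuous ones, and these by normalized polynomials. We may thus take $e$ to be analytic. Now set $e_1=e$ and apply the Frenet recursion
\begin{equation}
g_j\,e_{j+1}=\dot e_j+g_{j-1}\,e_{j-1},\qquad g_0=0 .
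\label{frenet}
\end{equation}
Differentiating $e_i\tp e_j=\delta_{ij}$ shows inductively that the right-hand side is orthogonal to $e_1,\dots,e_j$. If it vanishes identically, the recursion stops. Otherwise it factors into an analytic scalar $g_j$ and an analytic unit vector $e_{j+1}$, with $g_j$ changing sign at zeros of odd order. There are at most $m+1$ vectors, and they span a fixed subspace that contains the curve. By Eqs.~(\ref{curve}) and (\ref{frenet}), the modes $a_j=e_j\tp\mathbf a$ obey Eq.~(\ref{chain}). This proves (i) and shows that $\sup\tr F$ is the supremum of $\tr Q$ over admissible pairs.

Fourthly, we evaluate this supremum. We attach a bounded multiplier $\dot P(t)\ge0$ to the constraint (\ref{adm}) and set $P(0)=1-s$. Exchanging the order of integration gives the Lagrangian
\begin{align}
\mathcal L={}&\tr Q+\int\tr\big[\dot P\,(Y_t-uu\tp)\big]dt\nonumber\\
={}&\int\big[2f\tp u-u\tp(\dot P+\kappa P)u\big]dt\nonumber\\
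&+\tr\big[(P(T)-1/\eta)Y\big].
\end{align}
Its infimum over $\dot P$ is $\tr Q$ for admissible pairs and $-\infty$ otherwise. Its supremum over $Y\ge0$ and square-integrable $u$ is the integral in Eq.~(\ref{main}) if $P(T)\le1/\eta$, and $+\infty$ otherwise. The lopsided minimax theorem~\cite{Aubin84} allows the two operations to be exchanged for a function on a product of convex sets under three conditions. It must be convex in the minimized variable, it must be concave and upper semicontinuous in the maximized variable, and its superlevel sets must be compact for one value of the minimized variable. Here $\mathcal L$ is affine in $\dot P$, and it is concave and weakly upper semicontinuous in $(u,Y)$. For $\dot P=\sigma/(2T)$ its superlevel sets are bounded and hence weakly compact. This proves (ii).

Two known limits are contained in this result. For $m=1$ and $\kappa=0$, the choices $u\propto\operatorname{sgn}f$ and $\dot P\propto|f|$ give
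\begin{equation}
\sup F=\frac1\sigma\Big(\int|f|\,dt\Big)^2,
\label{rect}
\end{equation}
the rectification limit familiar from quantum control~\cite{Pang17}. At the other extreme, the signal in Eq.~(\ref{chain}) can be absorbed into a shift of $v$. So no detector, active or passive, exceeds the loss limit $\tr F\le E/\kappa$, where $E=\int|f|^2dt$~\cite{Miao19}. Let $\tau=E/\sup|f|^2$ be the effective duration of the signal. The pair $u=\lambda f$, $Y=\lambda^2(E/\tau+\kappa\int ff\tp dt)$ is admissible, and optimizing $\lambda$ gives
\begin{equation}
\sup\tr F\ge\frac{E}{\kappa/\eta+m\sigma/\tau}\,.
\end{equation}
The bandwidth of the signal does not appear here. For $\kappa\tau\gg m\sigma$ the chain reaches $\eta$ times the loss limit, however broad the spectrum is.

We now turn to a chirp with envelope $A(t)>0$, known frequency $\dot\phi(t)>0$ and unknown constant phase,
\begin{equation}
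f=A\,w,\qquad w=(\cos\phi,\ \sin\phi)\tp .
\end{equation}
We choose $e=w$. Equation~(\ref{frenet}) then stops after two cavities, with
\begin{equation}
g_1(t)=\dot\phi(t).
\label{track}
\end{equation}
This is TSR with an SRM power transmittance $4L_1L_2\dot\phi^2/c^2$, so that the resonance doublet opens along with the chirp. Consider the limit of many cycles, $\phi=\Lambda\phi_0$ with smooth $\phi_0$ and $\Lambda\to\infty$ at fixed $A$, $\kappa$ and $T$. By the Riemann-Lebesgue lemma, $ww\tp$ can be replaced by $1/2$ in integrals against a fixed function, uniformly in the limits of integration. Gronwall's inequality then shows that $\Phi_t$ tends uniformly to $R(t)=e^{-k(T-t)/2}$, with $k=\kappa/2$. Therefore
\begin{gather}
\mathcal F\to\frac{J^2}{4N},\label{TSR}\\
J=\int AR\,dt,\qquad N=\frac1\eta-(1-s)e^{-kT}.\nonumber
\end{gather}
A loss rate $\kappa_2$ in the second cavity only changes $k$ to $(\kappa+\kappa_2)/2$.

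To test the optimality of Eq.~(\ref{TSR}) for $\kappa_2=0$, define
\begin{equation}
p(t)=\frac1{R^{2}}\Big[(1-s)e^{-kT}+\frac NJ\int_0^tAR\,dt'\Big].
\end{equation}
It obeys $p(0)=1-s$, $p(T)=1/\eta$ and $\dot p+kp=NA/(JR)$. Suppose that $\dot p\ge0$, and take
\[
P=1-s+2(1-\epsilon)\int_0^t\dot p\,ww\tp dt' .
\]
For large $\Lambda$ this function satisfies Eq.~(\ref{Pcond}) and $P\ge(1-2\epsilon)p$. Hence $\dot P+\kappa P\ge(1-2\epsilon)(2\dot p\,ww\tp+\kappa p)$. Letting $\epsilon\to0$ in Eq.~(\ref{main}), we find
\begin{equation}
\limsup_{\Lambda\to\infty}\,\sup\tr F\le\int\frac{A^2\,dt}{2\dot p+\kappa p}=\frac{J^2}{2N}\,.
\end{equation}
This equals the trace of Eq.~(\ref{TSR}). Whenever $\dot p\ge0$, two cavities with the program (\ref{track}) are thus asymptotically optimal among all passive networks. Since Eq.~(\ref{TSR}) is proportional to the unit matrix, they are also optimal for the least favorable phase.

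The condition $\dot p\ge0$ always holds without loss. With loss, $e^{kt}\dot p$ rises or falls together with $A/R$, so that only one endpoint has to be checked when $A/R$ is monotone. For constant $A$ the condition is $\dot p(T)\ge0$, which rearranges to
\begin{equation}
\kappa T\le4\ln\big(1+\sqrt{\eta\sigma}\big).
\label{cond}
\end{equation}
For an inspiral with $A\propto(t_c-t)^{-1/4}$ and $T<t_c$, the ratio $A/R$ increases if $\kappa t_c\le1$. We have $J\le\frac43A(0)T$ and $Ne^{kT/2}\ge\sigma+(1-s)kT$, so $\dot p(0)\ge0$ if also $\kappa T\le6\sigma$. Outside these ranges, three cavities suffice by (i).

We first compare this detector with stationary ones. Counting the loss field $v$ among the modes of the network can only increase the information. It sets $\kappa=0$ in Eq.~(\ref{QFI}), so that $W=\sigma$. Stationarity means $e(t)=e^{iHt}e(0)$ for a self-adjoint $H$, and the spectral theorem gives
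\begin{equation}
\tr F_{\rm stat}\le\frac1\sigma\sup_\Omega\Big|\int f\,e^{i\Omega t}dt\Big|^2 .
\label{miz}
\end{equation}
This is the sensitivity-bandwidth limit~\cite{Mizuno95,Tsang11} in matched-filter form. It applies to TSR and to the passive designs of Refs.~\cite{Martynov19,Yasir26}. Take constant $A$ and a linear sweep from $\dot\phi=\Omega_0$ to $\Omega_0+2\pi B$. The squared norm in Eq.~(\ref{miz}) is $A^2(|I_+|^2+|I_-|^2)/2$, where $I_\pm=\int e^{i(\Omega t\pm\phi)}dt$, and we may assume $\Omega\ge0$. Integration by parts gives $|I_+|\le2/\Omega_0$. The Cornu spiral $\int_0^xe^{i\pi t^2/2}dt$ lies inside the unit circle, which gives $|I_-|^2\le2T/B$. Thus
\begin{equation}
\tr F_{\rm stat}\le\frac{A^2}{\sigma}\Big(\frac TB+\frac{2}{\Omega_0^2}\Big).
\label{stat}
\end{equation}
For lossless dynamical TSR, $D$ is a symmetric $2\times2$ matrix with trace $AT$. So $\tr\mathcal F=\tr D^2/\sigma\ge A^2T^2/(2\sigma)$ for any number of cycles. The gain over \emph{every} stationary passive interferometer with the same arm power and squeezing is at least
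\begin{equation}
\frac{BT/2}{1+2B/(T\Omega_0^2)}\,.
\end{equation}

As an illustration, take two 4\,km cavities, 10\,dB of squeezing, $\eta=1$, and a round-trip loss of 100\,ppm in the arms, so that $\kappa=3.75\,{\rm s}^{-1}$. For a sweep from 500 to 1500\,Hz in 0.1\,s, the SRM transmittance rises from 0.7\% to 6.3\%, and Eq.~(\ref{cond}) is satisfied. Equation~(\ref{TSR}) gives $\tr\mathcal F=1.79\,A^2T^2$, whereas Eq.~(\ref{stat}) gives $0.100\,A^2T^2$. The gain is a factor of about 18, or about 11 if the second cavity is as lossy as the first. The loss limit is $2.67\,A^2T^2$. With $\kappa_2=0$, internal squeezing or any other active technique could therefore add no more than a factor of 1.5.

Next we compare with dynamically detuned SR~\cite{Meers93,Simakov14}, for $\kappa=0$, $\eta=1$ and many cycles. That scheme stores one sideband, so the columns of $D$ obey $D_2=iD_1$, up to an irrelevant sign. Then $2D_1=D_1-iD_2=\int Ae^{-i\phi}e(t)\,dt$, and $|D_1|\le J/2$ with $J=\int A\,dt$. If the phase is known, this limits $F$ to $J^2/(4s)$, while Eq.~(\ref{rect}) gives $4J^2/(\pi^2s)$. Two modulated cavities gain a factor $16/\pi^2$.

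If the phase is unknown, $\theta_1$ and $\theta_2$ shift \emph{conjugate} quadratures of a single mode (cf.\ Refs.~\cite{Bradshaw17,Gardner24}). Jointly measurable, unbiased linear estimators must add to these quadratures two linear forms in the other modes that cancel their commutator. The norms $b_1,b_2$ of these forms then satisfy $b_1b_2\ge1$. For Gaussian light with no variance below $s$, EPR states included, the two estimator variances sum to at least
\begin{equation}
\frac{s\,(2+b_1^2+b_2^2)}{|D_1|^2}\ge\frac{16s}{J^2}\,.
\end{equation}
In dynamical TSR the two amplitudes shift \emph{commuting} quadratures, both of them squeezed, and Eq.~(\ref{TSR}) gives the sum $8s/J^2$. This is 3\,dB lower, and no entangled light is needed.

Radiation pressure does not change these sensitivities when $\kappa=0$ and $\eta=1$. Free test masses add a term $\xi(t)$ to the drive $f\tp\theta$, with $\ddot\xi=\Theta x_1$. Here $\Theta=\hbar\alpha^2/(2\mu L^2)$, and $\mu$ is the reduced mass of the differential motion. For real $e$, the vector $\mathbf x$ of amplitude quadratures is constant and $x_1=e\tp\mathbf x$. Define $q(t)$ by $\ddot q=e$ and $q(0)=\dot q(0)=0$. After the signal has ended, we continue the curve $e$ to a time $T'$ at which $q=\dot q=0$ again. This is always possible: brake until $\dot q=0$, then accelerate towards the origin and brake again. Two integrations by parts give
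\begin{equation}
\int_0^{T'}\!e\,\xi\,dt=-K\mathbf x,\qquad K=\Theta\int_0^{T'}\!\dot q\,\dot q\tp dt ,
\end{equation}
independently of the initial state of the masses. Consequently
\begin{equation}
\mathbf y(T')+K\mathbf x=\mathbf y(0)+D\theta .
\end{equation}
Since $K$ is symmetric, the components on the left commute. They are measured by releasing the eigenmodes of $K$ one after another and detecting each at a constant homodyne angle, namely the arctangent of its eigenvalue. This is a version of variational readout~\cite{Vyatchanin95}, and it recovers the shot-noise Fisher matrix without a filter cavity.

We have not solved the problem with radiation pressure and loss together, and the numerical example refers to shot noise alone. Detuned networks with a strong optical spring~\cite{Aronson24} amplify the light and are not covered by Eq.~(\ref{main}). Classical displacement noise also limits the usable gain~\cite{Simakov14}. Equation~(\ref{chain}) requires frequencies and couplings well below the free spectral range, and the loss of the variable mirrors must be counted in $\kappa$ and $\kappa_2$. Finally, the waveform has to be predicted. A smooth tracking error $\delta\phi(t)$ with $|\delta\phi|\le\delta<\pi/2$ replaces $J$ in Eq.~(\ref{TSR}) by $|\int ARe^{i\delta\phi}dt|\ge J\cos\delta$. Larger uncertainties can be covered by adding waveforms to $f$, at the price of at most one cavity each.

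In summary, modulating the mirror transmittances frees TSR from its fixed signal band while keeping white squeezing and a fixed homodyne angle. For predicted signals in the shot-noise regime, no passive linear interferometer outperforms the resulting cavity chain, and Eq.~(\ref{main}) gives the optimal sensitivity exactly. For a long linear chirp with small loss, the two cavities already present in TSR reach this optimum and exceed the limit of stationary passive detectors by a factor proportional to the time-bandwidth product.

\begin{thebibliography}{99}\small
\bibitem{Meers88} B.~J. Meers, Phys. Rev. D \textbf{38}, 2317 (1988).
\bibitem{Caves81} C.~M. Caves, Phys. Rev. D \textbf{23}, 1693 (1981).
\bibitem{Harms03} J. Harms \textit{et al.}, Phys. Rev. D \textbf{68}, 042001 (2003).
\bibitem{Thuering07} A. Th\"uring, R. Schnabel, H. L\"uck, and K. Danzmann, Opt. Lett. \textbf{32}, 985 (2007).
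\bibitem{Thuering09} A. Th\"uring, C. Gr\"af, H. Vahlbruch, M. Mehmet, K. Danzmann, and R. Schnabel, Opt. Lett. \textbf{34}, 824 (2009).
\bibitem{Mizuno95} J. Mizuno, Ph.D. thesis, Universit\"at Hannover (1995).
\bibitem{Tsang11} M. Tsang, H.~M. Wiseman, and C.~M. Caves, Phys. Rev. Lett. \textbf{106}, 090401 (2011).
\bibitem{Martynov19} D. Martynov \textit{et al.}, Phys. Rev. D \textbf{99}, 102004 (2019).
\bibitem{Yasir26} K.~A. Yasir, arXiv:2612.07301 (2026).
\bibitem{Korobko19} M. Korobko, Y. Ma, Y. Chen, and R. Schnabel, Light Sci. Appl. \textbf{8}, 118 (2019).
\bibitem{Vermeulen26} S.~M. Vermeulen, U.~S. Koca, and L. McCuller, arXiv:2605.16512 (2026).
\bibitem{Miao19} H. Miao, N.~D. Smith, and M. Evans, Phys. Rev. X \textbf{9}, 011053 (2019).
\bibitem{Meers93} B.~J. Meers, A. Krolak, and J.~A. Lobo, Phys. Rev. D \textbf{47}, 2184 (1993).
\bibitem{Simakov14} D.~A. Simakov, Phys. Rev. D \textbf{90}, 102003 (2014); arXiv:1311.2766.
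\bibitem{Singer15} L.~P. Singer, arXiv:1501.03765 (2015), Sec.~8.2.1.
\bibitem{Aronson24} S. Aronson, R. Pagano, T. Cullen, G.~D. Cole, and T. Corbitt, arXiv:2408.16171 (2024).
\bibitem{CE26} ``Early warning and dynamical tuning for Cosmic Explorer,'' arXiv:2612.22777 (2026).
\bibitem{Pang17} S. Pang and A.~N. Jordan, Nat. Commun. \textbf{8}, 14695 (2017).
\bibitem{He26} W.-T. He, S.-Q. Ma, and K.-M. Xu, arXiv:2611.11157 (2026).
\bibitem{deVine02} G. de Vine, D.~A. Shaddock, and D.~E. McClelland, Opt. Lett. \textbf{27}, 1507 (2002).
\bibitem{Ma17} Y. Ma \textit{et al.}, Nat. Phys. \textbf{13}, 776 (2017).
\bibitem{Escher11} B.~M. Escher, R.~L. de Matos Filho, and L. Davidovich, Nat. Phys. \textbf{7}, 406 (2011).
\bibitem{Tsang13} M. Tsang, New J. Phys. \textbf{15}, 073005 (2013).
\bibitem{Braunstein94} S.~L. Braunstein and C.~M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{Aubin84} J.-P. Aubin and I. Ekeland, \textit{Applied Nonlinear Analysis} (Wiley, 1984), Chap.~6, Sec.~2.
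\bibitem{Bradshaw17} M. Bradshaw, S.~M. Assad, and P.~K. Lam, Phys. Lett. A \textbf{381}, 2598 (2017).
\bibitem{Gardner24} J.~W. Gardner, T. Gefen, S.~A. Haine, J.~J. Hope, and Y. Chen, Phys. Rev. Lett. \textbf{132}, 130801 (2024).
\bibitem{Vyatchanin95} S.~P. Vyatchanin and E.~A. Zubova, Phys. Lett. A \textbf{201}, 269 (1995).
\end{thebibliography}

\end{document}
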